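\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,left=3.4cm,right=3.4cm,top=4cm,bottom=4cm]{geometry}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\sub}{Sub}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\env}{Env}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Prob}{Prob}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thm-intro}{Theorem}
\newtheorem{prop-intro}{Proposition}
\newtheorem{cor-intro}{Corollary}
\theoremstyle{definition}
\newtheorem{rmq}[thm]{Remark}

\title{On solvable stabilizers of boundary actions and applications}
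\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if a group $G$ has a boundary action with one virtually solvable point stabilizer, then the quotient of $G$ by its amenable radical is $C^\ast$-simple. This applies whenever the amenable subgroups of $G$ are virtually solvable, and so removes the residual assumption from a theorem of Francoeur and Le Boudec. In particular a group satisfying the Tits alternative is $C^\ast$-simple if and only if its amenable radical is trivial. Virtual solvability cannot be weakened to elementary amenability, even for finitely generated residually finite groups. For groups with trivial amenable radical and locally finite Furstenberg stabilizers, we show that these stabilizers have nilpotent image in every finite quotient.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a discrete group, and let $\Rad(G)$ be its largest amenable normal subgroup. A $G$-boundary is a compact space on which $G$ acts minimally and strongly proximally. There is a universal one, the Furstenberg boundary $\partial_F G$. Its point stabilizers are amenable, and they form a uniformly recurrent subgroup (URS) of $G$, called the Furstenberg URS and denoted $\A_G$. As in \cite{FLB}, we write $\F$ for the class of groups $G$ such that $\A_G$ has only one element. By the work of Kalantar--Kennedy \cite{KK}, $G$ is in $\F$ exactly when $G/\Rad(G)$ is $C^\ast$-simple.

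The class $\F$ contains linear groups \cite{Poz,BKKO} and groups with countably many amenable subgroups \cite{BKKO}. Barnett--Gondek--Kalantar recently showed that it contains finitely generated groups with rapid decay and trivial amenable radical \cite{BGK}. The first groups outside $\F$ are due to Le Boudec \cite{LB}. The closest result to ours is the main theorem of Francoeur--Le Boudec \cite[Theorem 1]{FLB}: a group $G$ is in $\F$ provided that
\begin{enumerate}
\item[(a)] all amenable subgroups of $G$ are virtually solvable, and
\item[(b)] $G$ is residually-$\F$.
\end{enumerate}
We show that (b) is not needed, and that (a) is needed for a single subgroup only.

\begin{thm-intro} \label{thm-main}
Let $G$ be a group. Suppose that there are a $G$-boundary $X$ and a point $x \in X$ whose stabilizer is virtually solvable. Then $G$ is in $\F$.
\end{thm-intro}

Taking $X = \partial_F G$ gives:

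\begin{cor-intro} \label{cor-solvable}
A group whose amenable subgroups are all virtually solvable is in $\F$.
\end{cor-intro}

A group satisfies the Tits alternative if each of its subgroups is virtually solvable or contains a non-abelian free group.

\begin{cor-intro} \label{cor-Tits}
Let $G$ be a group whose finitely generated subgroups satisfy the Tits alternative. Then $G$ is $C^\ast$-simple if and only if $\Rad(G)$ is trivial.
\end{cor-intro}

This covers for instance all subgroups of the Cremona group of $\mathbb{P}^2(\mathbb{C})$ \cite{Cantat}, and it recovers the case of linear groups from Tits' theorem \cite{Tits} without using residual finiteness. It also applies to simple groups, for which assumption (b) is the same as the conclusion.

The argument of \cite{FLB} takes the closure of a solvable subgroup in a Hausdorff coset topology, and (b) is what provides that topology. We use instead the following property of boundaries, in which neither amenability nor solvability appears.

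\begin{prop-intro} \label{prop-key}
Let $X$ be a $G$-boundary, and let $b \in G$ be an element whose normal closure acts minimally on $X$. Let $U,W \subseteq X$ be non-empty open sets. If every $G$-translate of $U$ that meets $W$ is invariant under $b$, then $U = X$.
\end{prop-intro}

To see the connection, suppose that the stabilizers are abelian. If the fixed sets of two elements meet, then these elements commute, so each preserves the fixed set of the other. This is the kind of configuration that Proposition \ref{prop-key} excludes. The solvable case follows by passing to a suitable normal subgroup.

We then ask to what extent (b) can make up for a weakening of (a). Without a condition on the amenable radical, the answer is negative already for a small class of elementary amenable groups. The following is a simple combination of the groups of \cite{LB} with a classical construction.

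\begin{prop-intro} \label{prop-example}
There is a finitely generated residually finite group that is not in $\F$, and whose amenable subgroups are all (locally finite)-by-(virtually cyclic).
\end{prop-intro}

This group has non-trivial amenable radical. Whether a residually finite group with trivial amenable radical must be $C^\ast$-simple is a problem raised in \cite{FLB}. We obtain a restriction on possible counterexamples with locally finite stabilizers. Denote by $\env(\A_G)$ the subgroup generated by all members of $\A_G$.

\begin{thm-intro} \label{thm-nilpotent}
Let $G$ be a group with trivial amenable radical, and suppose that some $H \in \A_G$ is locally finite. Then $\env(\A_G)$ has nilpotent image in every finite quotient of $G$.
\end{thm-intro}

\begin{cor-intro} \label{cor-RF}
Let $G$ be a residually finite group with trivial amenable radical, whose amenable subgroups are locally finite. Then $G$ is $C^\ast$-simple in each of the following cases:
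\begin{enumerate}
\item $G$ has no non-trivial residually nilpotent normal subgroup;
\item every normal subgroup of $G$ is finitely generated (e.g.\ $G$ is finitely generated and just-infinite).
\end{enumerate}
\end{cor-intro}

We do not settle the residually finite problem in general. Nor do we know whether Theorem \ref{thm-main} holds for amenable stabilizers that satisfy an arbitrary law. In particular \cite[Theorem 5.13]{FLB}, which keeps (b) and allows more general laws in (a), is not subsumed by our results.

\section{Preliminaries}

\subsection{Boundaries}

Compact spaces are Hausdorff and non-empty, and $\Prob(X)$ is the compact space of regular probability measures on $X$. An action on $X$ is \textbf{strongly proximal} if every non-empty closed invariant subset of $\Prob(X)$ contains a Dirac mass. A factor of a boundary is a boundary, and every $G$-boundary is a factor of $\partial_F G$. A $G$-boundary is also a boundary for every finite index subgroup of $G$ \cite[Lemma II.3.2]{Glasner}. We write $\Fix(g)$ for the set of fixed points of $g$, and $\supp(g)$ for its complement.

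\begin{lem} \label{lem-semi-open}
Let $p: X \to Y$ be a factor map between minimal compact $G$-spaces. The image of a non-empty open subset of $X$ has non-empty interior.
\end{lem}

\begin{proof}
The open set contains a closed set $C$ with non-empty interior. Finitely many translates of $C$ cover $X$, so finitely many translates of the closed set $p(C)$ cover $Y$. Hence $p(C)$ has non-empty interior.
\end{proof}

\subsection{The space of subgroups and URSs}

The set $\sub(G)$ of subgroups of $G$ is closed in $\{0,1\}^G$, and $G$ acts on it by conjugation. A \textbf{URS} is a minimal non-empty closed invariant subset of $\sub(G)$ \cite{GW}. For closed subsets $\mathcal{X},\mathcal{Y}$ of $\sub(G)$, write $\mathcal{X} \preccurlyeq \mathcal{Y}$ if some member of $\mathcal{X}$ is contained in some member of $\mathcal{Y}$. On the set of URSs this is a partial order \cite[Cor.\ 2.15]{LBMB}.

We will use the following facts from \cite{KK,BKKO,Kennedy,LBMB}. They are collected in \cite[\S 5]{FLB}.

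\begin{prop} \label{prop-facts}
Let $G$ be a group.
\begin{enumerate}
\item \label{item-clopen} The kernel of the action on $\partial_F G$ is $\Rad(G)$, and $\Fix(g)$ is clopen in $\partial_F G$ for every $g \in G$.
\item The set $\A_G = \{G_x : x \in \partial_F G\}$ is a $G$-boundary. It consists of amenable subgroups and is invariant under $\mathrm{Aut}(G)$.
\item \label{item-largest} If $\mathcal{X}$ is a non-empty closed invariant set of amenable subgroups, then $\mathcal{X} \preccurlyeq \A_G$.
\item \label{item-quotient} $\A_{G/\Rad(G)} = \{H/\Rad(G) : H \in \A_G\}$.
\item \label{item-KK} $G \in \F$ if and only if $\A_G = \{\Rad(G)\}$, if and only if $G/\Rad(G)$ is $C^\ast$-simple.
\end{enumerate}
\end{prop}

The next lemma is proved in the same way as \cite[Lemma 5.4]{FLB}.

\begin{lem} \label{lem-normal}
If $M$ is a normal subgroup of $G$, then $\A_M = \{H \cap M : H \in \A_G\}$. In particular $\A_M$ is a $G$-boundary on which $M$ acts minimally.
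\end{lem}

\begin{proof}
The map $H \mapsto H \cap M$ is continuous and equivariant, so the image $\mathcal{X}$ of $\A_G$ is a URS of $G$ and a $G$-boundary. The set $\A_M$ is $\mathrm{Aut}(M)$-invariant and $M$-minimal, so it is also a URS of $G$. Proposition \ref{prop-facts}(\ref{item-largest}) applied in $M$ gives $\mathcal{X} \preccurlyeq \A_M$. Applied in $G$, it gives $K \in \A_M$ and $H \in \A_G$ with $K \leq H$. Then $K \leq H \cap M$, so $\A_M \preccurlyeq \mathcal{X}$. Therefore $\A_M = \mathcal{X}$.
\end{proof}

\subsection{Virtually solvable URSs}

A virtually solvable group $H$ has a largest solvable normal subgroup. We denote it by $R(H)$. It is characteristic and of finite index in $H$. The derived series of a group $K$ is written $K = K^{(0)} \geq K^{(1)} \geq \cdots$.

\begin{lem} \label{lem-radical}
Let $\H$ be a URS of $G$ with a virtually solvable member. Then:
\begin{enumerate}
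\item \label{item-uniform} every $H \in \H$ is virtually solvable, the index $[H:R(H)]$ does not depend on $H$, and the derived length of $R(H)$ is bounded;
\item \label{item-open} for every $N \leq G$, $s \in G$ and $j \geq 0$, the set of $H \in \H$ such that $s \in (R(H) \cap N)^{(j)}$ is open in $\H$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $n$ be the least value of $[H:R(H)]$ over the virtually solvable members of $\H$, and let $\ell$ be the derived length of $R(H)$ for one member that attains it. Let $\mathcal{P}$ be the set of pairs $(H,K) \in \H \times \sub(G)$ such that $K$ is a normal subgroup of $H$, $[H:K] \leq n$ and $K^{(\ell)} = \{1\}$. The failure of any of these conditions is witnessed by finitely many elements of $G$, so $\mathcal{P}$ is closed. Its projection to $\H$ is non-empty, closed and invariant, and hence equals $\H$. By the choice of $n$, every $(H,K) \in \mathcal{P}$ satisfies $K = R(H)$ and $[H:K] = n$. This proves (\ref{item-uniform}).

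It also shows that the map $R : \H \to \sub(G)$ has closed graph, so it is continuous. If $s \in (R(H) \cap N)^{(j)}$, then $s \in \langle T \rangle^{(j)}$ for some finite set $T \subseteq R(H) \cap N$. The condition $T \subseteq R(H')$ is open in $H'$, and (\ref{item-open}) follows.
\end{proof}

\section{Translates of an open set in a boundary}

This section is devoted to Proposition \ref{prop-key}. In a boundary, every probability measure gives mass arbitrarily close to $1$ to some translate of $U$. Assuming $U \neq X$, we will construct a measure for which this fails. The main step is the following greedy argument, which does not use strong proximality.

\begin{lem} \label{lem-greedy}
Let $X$ be a compact $G$-space, and let $b \in G$ be an element whose normal closure $M$ acts minimally on $X$. Let $U,W$ be non-empty open sets with $U \neq X$, and set $\U = \{gU : g \in G\}$. Assume that every $V \in \U$ that meets $W$ satisfies $bV = V$. Then there is an integer $\ell \geq 1$ such that, for every finitely supported non-negative measure $\mu$ on $\U$, some point $x \in X$ satisfies
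\[ \mu\left(\{V \in \U : x \notin V\}\right) \geq \frac{\mu(\U)}{\ell}. \]
\end{lem}

\begin{proof}
For $g \in G$ put
\[ \D(g) = \{V \in \U : V \cap gW = \emptyset\}. \]
Translating the assumption by $g$, we get
\begin{equation} \label{eq-preserve}
gbg^{-1} V = V \quad \text{for every } V \in \U \setminus \D(g).
\end{equation}
Each $V \in \U$ is a non-empty proper open set, so it is not $M$-invariant. By (\ref{eq-preserve}), each $V \in \U$ therefore belongs to $\D(g)$ for some $g$.

By minimality and compactness, finitely many $M$-translates of $W$ cover $X$. So there are $t_1, \ldots, t_\ell \in G$, with $t_1 = 1$, such that the subgroup
\[ L = \langle t_1 b t_1^{-1}, \ldots, t_\ell b t_\ell^{-1} \rangle \]
satisfies $LW = X$. We prove the statement for this $\ell$, by induction on the size of the support of $\mu$. The case $\mu = 0$ is trivial.

Suppose $\mu \neq 0$. The function $g \mapsto \mu(\D(g))$ takes finitely many values. Let $\kappa$ be the largest one, and let $g$ attain it. Since the sets $\D(\cdot)$ cover $\U$, we have $\kappa > 0$. Set
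\[ \mathcal{K} = \D(gt_1) \cup \cdots \cup \D(gt_\ell). \]
Then $\D(g) \subseteq \mathcal{K}$, and $0 < \mu(\mathcal{K}) \leq \ell \kappa$ by maximality of $\kappa$. The induction hypothesis applies to the restriction of $\mu$ to $\U \setminus \mathcal{K}$, and gives $x' \in X$ with
\[ \mu\left(\{V \in \U \setminus \mathcal{K} : x' \notin V\}\right) \geq \frac{\mu(\U) - \ell\kappa}{\ell}. \]

The $gLg^{-1}$-translates of $gW$ cover $X$, so there is $h \in gLg^{-1}$ such that $x := hx'$ lies in $gW$. The group $gLg^{-1}$ is generated by the elements $(gt_i) b (gt_i)^{-1}$. By (\ref{eq-preserve}) it preserves every $V \in \U \setminus \mathcal{K}$, so such a $V$ contains $x$ if and only if it contains $x'$. Moreover no member of $\D(g)$ contains $x$, because $x \in gW$. Since $\D(g)$ is disjoint from $\U \setminus \mathcal{K}$, we conclude that
\[ \mu\left(\{V \in \U : x \notin V\}\right) \geq \frac{\mu(\U) - \ell\kappa}{\ell} + \kappa = \frac{\mu(\U)}{\ell}. \qedhere \]
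\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-key}]
Suppose $U \neq X$, and let $\U$ and $\ell$ be as in Lemma \ref{lem-greedy}. For $V \in \U$ set
\[ C_V = \{\nu \in \Prob(X) : \nu(X \setminus V) \geq 1/\ell\}. \]
Since $X \setminus V$ is closed, $C_V$ is closed in $\Prob(X)$.

We check that $\bigcap_{V \in \mathcal{V}} C_V$ is non-empty for every finite $\mathcal{V} \subseteq \U$. Let $P \subseteq \mathbb{R}^{\mathcal{V}}$ be the convex hull of the finitely many vectors $(\mathbf{1}_{X \setminus V}(x))_{V \in \mathcal{V}}$, $x \in X$. If $P$ were disjoint from $[1/\ell, \infty)^{\mathcal{V}}$, a linear form would separate these two sets strictly. Its coefficients $\mu(V)$ can be taken non-negative, as the second set is unbounded in every coordinate direction. We would then have
\[ \sum_{V \in \mathcal{V}} \mu(V) \, \mathbf{1}_{X \setminus V}(x) < \frac{1}{\ell} \sum_{V \in \mathcal{V}} \mu(V) \quad \text{for all } x \in X, \]
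contrary to Lemma \ref{lem-greedy}. So some convex combination of Dirac masses lies in $C_V$ for all $V \in \mathcal{V}$.

By compactness $\bigcap_{V \in \U} C_V$ is non-empty. It is closed and $G$-invariant, so by strong proximality it contains a Dirac mass $\delta_x$. The point $x$ then lies in no translate of $U$, which contradicts minimality.
\end{proof}

\section{The Furstenberg URS}

\subsection{Proof of Theorem \ref{thm-main}}

\begin{prop} \label{prop-no-radical}
Suppose that $\Rad(G)$ is trivial and that $\A_G$ consists of virtually solvable subgroups. Then $R(H) = \{1\}$ for every $H \in \A_G$.
\end{prop}

\begin{proof}
For a normal subgroup $N$ of $G$, let $d(N)$ be the largest derived length of $R(H) \cap N$ as $H$ ranges over $\A_G$. It is finite by Lemma \ref{lem-radical}. Assume for a contradiction that $d(G) \geq 1$. Among the normal subgroups with $d(N) \geq 1$, choose $N$ such that $d := d(N)$ is least. For $H \in \A_G$ the group
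\[ A(H) = (R(H) \cap N)^{(d-1)} \]
is abelian, and it is non-trivial for some $H$. Fix a non-trivial element $b$ of one of these groups, and let $M$ be the normal closure of $b$ in $G$. We have $b \in M \leq N$, so $1 \leq d(M) \leq d$. By the choice of $N$ this forces $d(M) = d$.

By Lemma \ref{lem-normal}, $\A_M$ is a $G$-boundary on which $M$ acts minimally, and $p : \A_G \to \A_M$, $H \mapsto H \cap M$, is a factor map. For $K \in \A_M$ put
\[ B(K) = R(K)^{(d-1)}. \]
If $K = H \cap M$, then $R(K)$ is characteristic in the normal subgroup $K$ of $H$, so $R(K) \leq R(H) \cap M$. The reverse inclusion holds because $R(H) \cap M$ is solvable and normal in $K$. Hence $R(K) = R(H) \cap M$, and
\begin{equation} \label{eq-inclusion}
B(p(H)) \leq A(H) \quad \text{for every } H \in \A_G.
\end{equation}
Since $d(M) = d$, there are $K_0 \in \A_M$ and a non-trivial element $s \in B(K_0)$.

Consider the sets
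\[ U = \{K \in \A_M : s \in B(K)\}, \qquad W' = \{H \in \A_G : b \in A(H)\}. \]
They are non-empty, and they are open by Lemma \ref{lem-radical}(\ref{item-open}) applied to $\A_M$ and to $\A_G$. Let $W$ be the interior of $p(W')$, which is non-empty by Lemma \ref{lem-semi-open}. For $g \in G$ we have
\begin{equation} \label{eq-translate}
gU = \{K \in \A_M : gsg^{-1} \in B(K)\}.
\end{equation}

Suppose that $gU$ meets $W$. Then $p(H) \in gU$ for some $H \in W'$. By (\ref{eq-inclusion}), both $gsg^{-1}$ and $b$ lie in the abelian group $A(H)$, so they commute. By (\ref{eq-translate}) it follows that $bgU = gU$.

Proposition \ref{prop-key} therefore applies to the boundary $\A_M$, and gives $U = \A_M$. Then $K_0 \in gU$ for all $g \in G$, so every conjugate of $s$ lies in the abelian group $B(K_0)$. The normal closure of $s$ is thus a non-trivial abelian normal subgroup of $G$. This contradicts the triviality of $\Rad(G)$.
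\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The boundary $X$ is a factor of $\partial_F G$. If $y \in \partial_F G$ lies above $x$, then $G_y \leq G_x$, so $\A_G$ has a virtually solvable member. By Proposition \ref{prop-facts}(\ref{item-quotient}) we may replace $G$ by $G/\Rad(G)$, and assume that $\Rad(G)$ is trivial.

Lemma \ref{lem-radical} and Proposition \ref{prop-no-radical} now show that the members of $\A_G$ are finite groups, all of the same order. For $H \in \A_G$, the open set $\{H' \in \A_G : H \leq H'\}$ is therefore reduced to $H$. So $\A_G$ is discrete, and hence finite. The uniform measure on $\A_G$ is invariant, so by strong proximality it is a Dirac mass. Thus $\A_G$ has one element.
\end{proof}

\subsection{The Tits alternative}

Corollary \ref{cor-solvable} is Theorem \ref{thm-main} for $X = \partial_F G$, whose point stabilizers are amenable.

\begin{proof}[Proof of Corollary \ref{cor-Tits}]
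In a group satisfying the Tits alternative, amenable subgroups are virtually solvable. So every finitely generated subgroup of $G$ is in $\F$ by Corollary \ref{cor-solvable}. A directed union of groups in $\F$ is in $\F$ \cite[Lemma 5.6]{FLB}, so $G \in \F$. If $\Rad(G)$ is trivial, then $G$ is $C^\ast$-simple by Proposition \ref{prop-facts}(\ref{item-KK}). The converse holds for all groups \cite{BKKO}.
\end{proof}

\section{On residually finite groups}

\subsection{An example}

Let $\Gamma$ be the type-preserving subgroup of the group $G(\mathrm{Alt}(3),\mathrm{Sym}(3))$ of \cite{LB}, which acts on the trivalent tree $T$. By \cite[Theorems A and C, and the discussion after Theorem C]{LB}, $\Gamma$ is finitely generated, has trivial amenable radical and is not $C^\ast$-simple. Moreover its action on $T$ gives a splitting $\Gamma = A \ast_C B$ with $A$ and $B$ locally finite. The passage from $\Gamma$ to a residually finite group goes back to B.H.\ Neumann \cite{Neumann}; see also \cite{VG}.

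\begin{proof}[Proof of Proposition \ref{prop-example}]
Write $A,B,C$ as increasing unions of finite subgroups $A_n,B_n,C_n$, with $C_n \leq A_n$ and $C_n \leq B_n$. We may assume that $A_1 \cup B_1$ contains a finite generating set $\Sigma$ of $\Gamma$. Then $\Gamma$ is the direct limit of the groups $\Gamma_n = A_n \ast_{C_n} B_n$, which are virtually free and hence residually finite.

Let $F$ be the free group on $\Sigma$, and let $J$ be the kernel of $F \to \Gamma$. The kernels of the natural maps $F \to \Gamma_n$ increase to $J$. Choose a finite quotient $Q_n$ of $\Gamma_n$ in which every element of $F \setminus J$ of length at most $n$ survives, and let $\psi_n : F \to Q_n$ be the resulting map. Then $w \in J$ if and only if $\psi_n(w) = 1$ for all large $n$.

Let $G$ be the image of $F$ in $\prod_n Q_n$. It is finitely generated and residually finite. It maps onto $\Gamma$, with kernel $D = G \cap \bigoplus_n Q_n$. Since $D$ is locally finite and $\Rad(\Gamma)$ is trivial, we have $D = \Rad(G)$. As $\Gamma$ is not $C^\ast$-simple, $G \notin \F$.

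An amenable subgroup of $\Gamma$ has no non-abelian free subgroup, so it fixes a vertex, fixes an end or preserves a line of $T$ \cite{PV}. In each case it has a locally finite normal subgroup with virtually cyclic quotient. An extension of locally finite groups is locally finite, so the same holds for the amenable subgroups of $G$.
\end{proof}

\begin{rmq}
In Theorem \ref{thm-main}, ``virtually solvable'' cannot be replaced by ``locally nilpotent''. Indeed $\partial T$ is a $\Gamma$-boundary \cite[\S 3]{LB}. Since $\Gamma$ is countable, some end is fixed by no hyperbolic element. Its stabilizer is an increasing union of subgroups that fix an edge. Edge fixators in $\mathrm{Aut}(T)$ are pro-$2$ groups, so this stabilizer is a locally finite $2$-group.
\end{rmq}

\subsection{Locally finite stabilizers}

We use the following estimate, together with the idea of applying it to an element of smallest support. Both are classical in the theory of finite permutation groups, where they are associated with Bochert's work (see \cite[\S 3.3]{DM}).

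\begin{lem} \label{lem-Bochert}
For permutations $u,v$ of a finite set, $|\supp([u,v])| \leq 3 \, |\supp(u) \cap \supp(v)|$.
\end{lem}

\begin{proof}
Put $I = \supp(u) \cap \supp(v)$, and let $y \notin I \cup uI \cup vI$. We show that $u^{-1}v^{-1}y = v^{-1}u^{-1}y$, so that $[u,v] = uvu^{-1}v^{-1}$ fixes $y$. This is clear if $u$ and $v$ both fix $y$. Otherwise, by symmetry, assume that $u$ moves $y$. Then $y$ and $u^{-1}y$ lie in $\supp(u) \setminus I$, so $v$ fixes both, and the two sides equal $u^{-1}y$.
\end{proof}

\begin{lem} \label{lem-small-support}
Let $\pi : G \to Q$ be a homomorphism to a finite group, and let $x \in \partial_F G$. Then $\pi(G_x) = \pi(\env(\A_G))$. Moreover, for every $c_0 \in G_x$ and every $\nu \in \Prob(\partial_F G)$, there is $c \in G_x$ with $\pi(c) = \pi(c_0)$ and $\nu(\supp(c)) < 1/3$.
\end{lem}

\begin{proof}
The space $\partial_F G$ is a boundary for $\ker \pi$. For $q \in Q$, the union of the sets $\Fix(c)$ with $\pi(c) = q$ is open and $\ker\pi$-invariant, so it is either empty or everything. Hence $\pi(G_y)$ does not depend on $y$, which gives the first assertion (see also \cite[Proposition 4.11]{FLB}).

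The set $\Fix(c_0)$ is open and non-empty. So there is $g \in \ker \pi$ such that $g \Fix(c_0)$ has mass greater than $5/6$ for the measure $(\nu + \delta_x)/2$. Then $g\Fix(c_0)$ contains $x$ and has $\nu$-measure greater than $2/3$. Take $c = g c_0 g^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-nilpotent}]
Write $H = G_x$ with $x \in X := \partial_F G$. The action on $X$ is faithful since $\Rad(G)$ is trivial. Let $\pi : G \to Q$ be a finite quotient. By Lemma \ref{lem-small-support} it suffices to show that $\pi(H)$ is nilpotent. Suppose it is not. Then the quotient $S$ of $\pi(H)$ by its hypercenter is non-trivial and has trivial center. Let $\rho : H \to S$ be the natural surjection.

Let $L$ be a finite subgroup of $H$ with $\rho(L) = S$. Choose a finite $L$-invariant set $\Omega \subseteq X$ on which $L$ acts faithfully. Among the elements of $L \setminus \ker \rho$, choose $v$ that moves the least number $m \geq 1$ of points of $\Omega$. Let $\nu_L$ be the uniform probability measure on these $m$ points, and let $q_L \in S$ be an element that does not commute with $\rho(v)$. If $c \in L$ and $\rho(c) = q_L$, then $[v,c] \in L \setminus \ker \rho$, so $[v,c]$ moves at least $m$ points of $\Omega$. Lemma \ref{lem-Bochert} then gives
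\begin{equation} \label{eq-third}
\nu_L(\supp(c)) \geq 1/3 \quad \text{for all } c \in L \text{ with } \rho(c) = q_L.
\end{equation}

Since $H$ is locally finite, these subgroups $L$ form a directed set with union $H$. Pass to a subnet along which $q_L$ is equal to a fixed $q$ and $\nu_L$ converges to some $\nu \in \Prob(X)$. Supports are clopen by Proposition \ref{prop-facts}(\ref{item-clopen}), so (\ref{eq-third}) yields $\nu(\supp(c)) \geq 1/3$ for every $c \in H$ with $\rho(c) = q$. As $\rho$ is onto and factors through $\pi$, this contradicts Lemma \ref{lem-small-support}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-RF}]
Let $E = \env(\A_G)$, a normal subgroup of $G$. We must show that $E$ is trivial. By Theorem \ref{thm-nilpotent} and residual finiteness, $E$ is residually nilpotent. This settles the first case.

In the second case $E$ is finitely generated. It is also generated by elements of finite order, so $E/[E,E]$ is finite. Fix $H \in \A_G$, and choose a finite subgroup $L \leq H$ with the same image as $H$ in $E/[E,E]$. Let $\pi$ be a finite quotient of $G$. We have $\pi(H) = \pi(E)$ by Lemma \ref{lem-small-support}, so $\pi(L)$ generates the nilpotent group $\pi(E)$ modulo its derived subgroup. Hence $\pi(L) = \pi(E)$, and $|\pi(E)| \leq |L|$. Since $G$ is residually finite, $E$ is finite. It is therefore contained in $\Rad(G)$, which is trivial.
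\end{proof}

\end{document}
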